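\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof that Partial Orthogonal Drawings Extend with Few Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $H$ be a subgraph of an $n$-vertex graph $G$, and let $\Gamma_H$ be a planar orthogonal drawing of $H$ with $h$ vertices and bends. Angelini, Rutter, and Sandhya proved that, if $\Gamma_H$ extends to a planar orthogonal drawing of $G$, then $O(h)$ bends per edge suffice, and that such a drawing can be computed from its embedding in quadratic time.

We give a short, self-contained proof of this theorem. It routes all edges of a face along one family of nested curves, and it needs no Hamiltonian supergraph, no rectangle partition, and no Kandinsky drawing. The resulting bound is $64h+56$ bends per edge, in place of the original $270h$.
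\end{abstract}

\section{Introduction}

In a \emph{planar orthogonal drawing}, the vertices of a graph are points and its edges are non-crossing chains of axis-parallel segments. Such drawings are usually judged by their \emph{bends}, the points where an edge changes direction. Minimizing bends is a flow problem when the embedding is prescribed~\cite{tamassia}, and it is NP-hard otherwise~\cite{gt}.

An \emph{extension problem} fixes a drawing $\Gamma_H$ of a subgraph $H\subseteq G$ and asks to complete it to a drawing of $G$. If edges may be arbitrary curves, planar extensibility can be decided in linear time~\cite{pep}. If they must be straight, it is NP-hard~\cite{patrignani}, even for biconnected $H$~\cite{biconnected}. Polylines lie in between. Pach and Wenger~\cite{pw} showed that $O(n)$ bends per edge suffice to draw a planar graph at prescribed vertex locations, and that this order is optimal. Badent et al.~\cite{bdl} lowered the constant, and Schaefer~\cite{schaefer} gave a simpler algorithm that also has an orthogonal variant. In these three works no edge is predrawn. Chan et al.~\cite{chan} allowed an arbitrary straight-line drawing of $H$ and obtained $72|V(H)|$ bends per edge.

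Orthogonal extensions were introduced by Angelini, Rutter, and Sandhya~\cite{ars,ars-journal}. They gave a linear-time test for their existence and proved that bend minimization is NP-hard; see Bhore et al.~\cite{bhore} for its parameterized complexity. Their main construction realizes the embedding of any orthogonal extension with at most $270h$ bends per edge, where $h$ counts the vertices and bends of $\Gamma_H$~\cite[Theorems~4 and~5]{ars}. They asked whether the constant can be brought below $100$.

That construction follows Chan et al. Each face is partitioned into rectangles to obtain a guiding tree. The graph is made Hamiltonian and contracted. The Hamiltonian cycle is drawn along the tree, and the other edges along a second family of curves. The contractions are undone with an algorithm for Kandinsky drawings, which allow several edges on one side of a vertex. The edges are then rerouted around the components of $H$, and once more to give them distinct ports.

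\paragraph{Contribution and Outline.}
We reprove this theorem with a single routing step and with $64h+56$ bends per edge. The bound also answers the question above. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:real} contains the whole proof, which uses only elementary plane topology. The testing algorithm and the hardness results of~\cite{ars} are neither used nor reproved.

Several ingredients are borrowed. Nested curves that enclose more and more of the prescribed objects are due to Pach and Wenger~\cite{pw}. A curve around a spanning tree is a classical way to obtain a two-page topological book embedding, and it underlies their Hamiltonian augmentation. Book embeddings also guide the drawings in~\cite{kw,bdl}. Working face by face, offsetting the facial walks, and treating each walk as one node come from~\cite{chan,ars}. The simplification comes from giving every crossing with the spine of the book its own closed curve, and from letting these curves run around the components of $H$ themselves. An edge then reaches its port directly, and nothing has to be expanded or rerouted afterwards.

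\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} $(G,H,\Gamma_H)$ consists of a simple graph $G$, a subgraph $H$, and a planar orthogonal drawing of $H$. As in~\cite{ars}, we turn the bends of $\Gamma_H$ into vertices, and we then write $h=|V(H)|$ and $n=|V(G)|$. Vertices and edges in $H$ are \emph{$H$-vertices} and \emph{$H$-edges}; the others are \emph{$G$-vertices} and \emph{$G$-edges}. The \emph{ports} of a vertex are the four axis directions, and a port is \emph{free} if no $H$-edge uses it. The \emph{rotation} at a vertex is the clockwise order of its edges. An embedding specifies the rotations, the outer face, and the nesting of the components. For a connected graph the first two determine it.

Let $G$ have maximum degree at most~$4$. A planar embedding $\mathcal E_G$ is \emph{admissible} if it restricts to the embedding of $\Gamma_H$ and if, at each $H$-vertex, the incident $G$-edges can be assigned distinct free ports in accordance with the rotation. The embedding of any orthogonal extension of $\Gamma_H$ is admissible.

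\paragraph{Offsets.}
Distances are measured in the maximum norm. Let $K$ be a planar orthogonal drawing without bends. Call $t>0$ \emph{small} for $K$ if $2t$ is less than every nonzero difference between two $x$-coordinates or two $y$-coordinates of its vertices. Then vertices and edges that do not touch are more than $2t$ apart. So the $t$-neighborhood of $K$ consists of disjoint \emph{squares} of side $2t$ centered at the vertices, joined by disjoint strips along the edges.

The \emph{$t$-offset} of a face is the set of its points at distance exactly $t$ from $K$. By the description above, it consists of one simple orthogonal polygon for each facial walk, running parallel to that walk. All corners of these polygons are corners of the squares. An angle of $90^\circ$ or $270^\circ$ in the face yields one corner, and an angle of $180^\circ$ yields none. In particular, we may declare further points of $K$ to be vertices without creating corners.

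\section{Realizability with Few Bends}
\label{sec:real}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Given an instance $(G,H,\Gamma_H)$ and an admissible embedding $\mathcal E_G$, one can construct in $O(n^2)$ time a planar orthogonal drawing of $G$ that extends $\Gamma_H$, has embedding $\mathcal E_G$, and has at most $64h+56$ bends per edge.
\end{theorem}

An orthogonal drawing is in particular a Kandinsky drawing, so this implies both Theorem~4 and Theorem~5 of~\cite{ars}. We shrink each face of $\Gamma_H$ to a polygon with holes and proceed as follows.

\begin{enumerate}[Step 1:]
\item Find a closed curve that crosses each edge at most four times, and number the crossings along it (Lemma~\ref{lem:slots}).
\item Find a simple polygon in the face that comes close to every boundary component (Lemma~\ref{lem:core}).
\item Draw one closed curve around this polygon for each crossing, and assemble each edge from at most four of these curves (Lemma~\ref{lem:draw}).
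\end{enumerate}

We prove the three lemmas first and then deduce the theorem.

\subsection{Ordering the Edges}

Two pairs of integers \emph{interleave} if they are $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$. Multigraphs may have loops.

\begin{lemma}\label{lem:slots}
Let $M$ be a connected multigraph with $m\ge1$ edges, embedded in the sphere, with one half-edge marked at each node. In $O(m)$ time one can partition a set $\{1,\dots,N\}$ of $N\le 4m$ \emph{slots} into sequences $(j_1,j_2)$ or $(j_1,j_2,j_3,j_4)$, one for each edge, as follows. The first and last slot of an edge are its \emph{end slots} and belong to its two half-edges; the others are \emph{middle slots}.
\begin{enumerate}[(a)]
\item The end slots at each node form an interval, the \emph{block} of the node. They increase in clockwise order, beginning with the marked half-edge.
\item Call $\{j_1,j_2\}$ and $\{j_3,j_4\}$ \emph{front pairs}, and call $\{j_2,j_3\}$ a \emph{back pair}. No two front pairs interleave, and no two back pairs interleave.
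\end{enumerate}
\end{lemma}

\begin{proof}
A thin neighborhood of a spanning tree of $M$ is a disk. For each node, remove from it a smaller disk around the node, together with a narrow channel to the outside. Let the channel run in the angle just before the marked half-edge. What remains is again a disk $D$, and all nodes lie outside it.

A tree edge enters $D$ next to one end and leaves it next to the other. Any other edge passes through $D$ once near each end. Thus every edge crosses $\partial D$ two or four times. Walk along $\partial D$ with $D$ on the left, starting in a channel, and number the crossings. Each edge receives the numbers of its crossings in their order along the edge.

The walk goes clockwise around each node from its channel, which gives~(a). The front pairs are joined by disjoint arcs inside $D$, and the back pairs by disjoint arcs outside $D$, which gives~(b). One tour around the tree produces the numbering.
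\qed
\end{proof}

\subsection{Drawing in a Polygon with Holes}

Let $P$ be a bounded orthogonal polygon with holes. Its boundary consists of $b$ disjoint simple polygons with $c$ corners in total, each directed so that $P$ lies on its left. Finitely many points of $\partial P$, none of them a corner, are given as \emph{terminals}.

\begin{lemma}\label{lem:core}
The interior of $P$ contains a filled simple orthogonal polygon $R$ with $c+4(b-1)$ corners such that each boundary polygon of $P$ is joined to $R$ by an axis-parallel segment, its \emph{bridge}. The bridges are pairwise disjoint and meet $\partial P\cup R$ only at their ends, which are neither corners nor terminals.
\end{lemma}

\begin{proof}
From a topmost side of each hole, draw a vertical \emph{cut} upward until it hits $\partial P$, avoiding the $x$-coordinates of all corners; see Fig.~\ref{fig:lane}. It ends on the outer polygon or on a hole that reaches higher. Hence the $b-1$ cuts connect the boundary polygons in a tree, and they leave a single face in $P$, with a single facial walk. Each cut adds four right angles to this face.

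On each boundary polygon, choose a point that is not a corner, a terminal, or an end of a cut, and declare it a vertex. For small $t$, let $R$ be the region bounded by the $t$-offset of the face. The bridges are the perpendicular segments of length $t$ at the chosen points.
\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=5.5mm,y=5mm]
\draw[thick] (0,0) rectangle (14,8);
\draw[thick,fill=black!45] (3,3) rectangle (5,5);
\draw[thick,fill=black!45] (9,3) rectangle (11,5);
\draw[fill=black!12] (1,1)--(13,1)--(13,7)--(11,7)--(11,6)--(12,6)--(12,2)--(8,2)--(8,6)--(9,6)--(9,7)--(5,7)--(5,6)--(6,6)--(6,2)--(2,2)--(2,6)--(3,6)--(3,7)--(1,7)--cycle;
\draw[dotted] (4,5)--(4,8) (10,5)--(10,8);
\draw[thick] (4,2)--(4,3);
\draw[dashed] (10,2)--(10,3) (7,0)--(7,1);
\draw[blue,thick,->] (7,7.3)--(9.3,7.3)--(9.3,5.7)--(8.3,5.7)--(8.3,2.3)--(11.7,2.3)--(11.7,5.7)--(10.7,5.7)--(10.7,7.3)--(13.3,7.3)--(13.3,0.7)--(0.7,0.7)--(0.7,7.3)--(3.3,7.3)--(3.3,5.7)--(2.3,5.7)--(2.3,2.3)--(3.7,2.3)--(3.7,2.7)--(2.7,2.7)--(2.7,5.3)--(5.3,5.3)--(5.3,2.7)--(4.3,2.7)--(4.3,2.3)--(5.7,2.3)--(5.7,5.7)--(4.7,5.7)--(4.7,7.3)--(7,7.3);
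\node at (7,4) {$R$};
\node at (4,4) {$B$};
\fill (7,7) circle (1.3pt) node[below] {$o$};
\end{tikzpicture}
\caption{The polygon $R$, the cuts (dotted), and a lane $\lambda_j$ (blue). Here $K_j$ consists of $\partial R$, the polygon $B$, and its bridge; the other bridges are dashed. Cuts and bridges are auxiliary and may be crossed.}
\label{fig:lane}
\end{figure}

The next lemma is the routing step. It distinguishes \emph{real} edges, which must be orthogonal, from the others, which may be arbitrary curves.

\begin{lemma}\label{lem:draw}
Let $M$ be a connected multigraph with $m$ edges, embedded in the sphere, whose nodes are the boundary polygons of $P$ and some \emph{inner nodes}. Suppose that the half-edges at each polygon $B$, in clockwise order, correspond to the terminals in their order along $B$. Suppose also that at most four half-edges at each inner node are real. Put $L=2c+8b-4$.

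Then $M$ can be drawn in $P$ without crossings so that the inner nodes are points with the given rotations, the edges meet $\partial P$ only at their terminals and do so perpendicularly, and each real edge is orthogonal with at most $4L+8$ bends. The real edges can be computed in $O((c+m)^2)$ time.
\end{lemma}

\begin{proof}
Assume $m\geq1$, and take $R$ and the bridges from Lemma~\ref{lem:core}. At each polygon $B$, mark the half-edge of the first terminal after the bridge. At each inner node, mark any half-edge. Apply Lemma~\ref{lem:slots}.

\smallskip\noindent\emph{Lanes.}
For a slot $j$, let $K_j$ consist of $\partial R$ and of the polygons $B$ whose blocks begin at or before $j$, together with their bridges. Thus $K_1\subseteq\dots\subseteq K_N$ and $\partial P\subseteq K_N$. Choose a point $o$ on a topmost side of $R$ that is neither a corner nor an end of a bridge. Declare $o$ and the terminals to be vertices, and choose $\eps$ so that $(N+1)\eps$ is small for $K_N$. Squares will refer to this value.

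The drawing $K_j$ is connected, and its only cycles are $\partial R$ and its polygons $B$. Apart from the interior of $R$ and the sides of these polygons that face away from $P$, it therefore has just one face. The walk of this face goes around $R$. At each bridge it makes a detour across the bridge, once around $B$, and back. The \emph{lane} $\lambda_j$ is the $j\eps$-offset of this face, directed so that $K_j$ lies on its right. It stays in $P$, since the polygons not in $K_j$ are more than $2N\eps$ away from $K_j$. Lanes have three properties.
\begin{enumerate}[(i)]
\item Each lane has at most $L$ corners: $c+4(b-1)$ from $R$, at most $c$ from $\partial P$, and four for each bridge.
\item Lanes are pairwise disjoint. If $j<k$, then every point of $\lambda_j$ is within distance $j\eps<k\eps$ of $K_j\subseteq K_k$.
\item Let $k$ be an end slot at a polygon $B$. Its \emph{spoke} $s_k$ is the segment of length $k\eps$ that leaves its terminal perpendicularly into $P$. The spoke ends on $\lambda_k$. The only other lanes that it meets are the $\lambda_j$ with $j<k$ in the block of~$B$.
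\end{enumerate}
For~(iii), look at the square of the terminal. There $\lambda_j$ runs parallel to $B$ at distance $j\eps$ if $B\subseteq K_j$, and it is absent otherwise.

\smallskip\noindent\emph{Tracks and links.}
The upper half of the square of $o$ is the \emph{hub}. All lanes cross it from left to right. Scale the axes so that the hub is $[-N-3,N+3]\times[0,N+1]$ and $\lambda_j$ has height $j$ in it; see Fig.~\ref{fig:hub}. Join the two lanes of each front pair $\{j,k\}$ by a vertical \emph{link} at $x=N-|j-k|>0$. Join those of each back pair $\{j,k\}$ by a vertical link at $x=|j-k|-N<0$.

The \emph{track} of a slot $j$ starts at its front link and follows $\lambda_j$. Where it ends depends on the slot.
\begin{itemize}
\item If $j$ is a middle slot, the track goes around, re-enters the hub from the left, and ends at its back link.
\item If $j$ is an end slot at a polygon, the track turns onto $s_j$ when it reaches it, and ends at the terminal.
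\item If $j$ is an end slot at an inner node $v$, the track leaves its lane at $(N,j)$ and is joined to $v$ as follows.
\end{itemize}
Let $\{i,\dots,i'\}$ be the block of $v$. No other track enters the rectangle $[N,N+3]\times[i-\frac13,i'+\frac13]$, and we draw a star with center $v$ in it. Let $y_1<\dots<y_d$, with $d\le4$, be the slots of the real edges in the block. If $d\le1$, a horizontal segment suffices. Otherwise put $v$ at $(N+1,y_2)$. Track $y_2$ enters $v$ from the left. Tracks $y_1$ and $y_3$ enter from below and from above, with one bend each. Track $y_4$ runs to $x=N+2$ and enters from the right, with two bends. The other edges of the star are added as curves in the remaining regions. Since the leaves lie on the left side of the rectangle, their order from bottom to top is the clockwise order at $v$. By Lemma~\ref{lem:slots}(a), this is the given rotation.

Each edge of $M$ is now drawn as the union of the tracks of its slots and the links between them.

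\smallskip\noindent\emph{Planarity.}
The parts of the tracks that lie on lanes are disjoint by~(ii), and the spokes lie in disjoint squares outside the hub. By~(iii), a spoke $s_k$ could only be hit by a track $j<k$ of the same block. But $\lambda_j$ follows $B$ from its bridge in the direction of $B$. By Lemma~\ref{lem:slots}(a) it reaches $s_j$ before $s_k$, and the track leaves the lane there.

Next, consider the link of a pair $\{j,k\}$ and a slot $i$ with $j<i<k$. If the pair is a front pair, then by Lemma~\ref{lem:slots}(b) the front partner of $i$ also lies between $j$ and $k$. So track $i$ starts to the right of the link, and if it returns to the hub, it stops at negative $x$. If the pair is a back pair, then either $i$ is an end slot and its track avoids the left half of the hub, or the back partner of $i$ lies between $j$ and $k$ and the track stops to the left of the link. Finally, links on the same vertical line have equal length and do not interleave, so they are disjoint.

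\smallskip\noindent\emph{Bends and time.}
A real edge has at most three links, which contribute two bends each. It has at most two middle tracks, with at most $L$ bends each. Each of its two end tracks has at most $L+1$ bends, and at most two if it ends at an inner node. The total is at most $4L+8$.

Each cut is found by scanning $\partial P$, the small parameters are found by sorting coordinates, and each of the $N\le4m$ tracks is traced in $O(c)$ time. This takes $O((c+m)^2)$ time.
\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=4.5mm,y=4mm]
\foreach \j in {1,...,6}{
  \draw[black!20] (-9,\j)--(9,\j);
  \node[left] at (-9,\j) {\scriptsize$\j$};
}
\draw[thick,red] (9,1)--(3,1)--(3,4)--(7,4)--(7,5);
\draw[thick,blue] (9,2)--(5,2)--(5,3)--(9,3);
\draw[thick,blue] (7,5)--(5,5)--(5,6)--(9,6);
\draw[thick,blue] (-9,3)--(-3,3)--(-3,6)--(-9,6);
\fill (7,5) circle (2pt) node[right] {$v$};
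\foreach \j in {1,2}{\node[right] at (9,\j) {\scriptsize to $B$};}
\foreach \j in {3,6}{\node[right] at (9,\j) {\scriptsize once around};}
\end{tikzpicture}
\caption{The hub for two edges between a polygon $B$ with block $\{1,2\}$ and an inner node $v$ with block $\{4,5\}$. The edges have slots $(1,4)$ and $(2,3,6,5)$.}
\label{fig:hub}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}

Enclose $\Gamma_H$ in a rectangle, the \emph{frame}, and add it to $H$ and $G$ as a cycle that surrounds all of $\mathcal E_G$. Add \emph{dummy} edges to the embedding until $G$ is connected. The original $G$-edges are the real ones. It suffices to draw the enlarged graph inside the frame, without crossings, with the given rotations, and with orthogonal real edges. Indeed, the graph is connected and the frame bounds its outer face, so such a drawing has the required embedding. Erasing the frame and the dummy edges then leaves a drawing with embedding $\mathcal E_G$.

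Let $\delta$ be small for the drawing of $H$, including the frame. At each $H$-vertex $v$, begin every real edge with a segment of length $\delta$ at the port that admissibility assigns to it. This segment ends perpendicularly on the $\delta$-offset of a face, in the middle of a side of the square of $v$. Begin every dummy edge with a slanted segment in a quadrant that fits the rotation at $v$. The corner of the square in that quadrant lies on the offset, and we end the segment on the offset close to, but not at, this corner. In this way the initial segments realize the rotation at every $H$-vertex. Their far ends are the terminals.

Let $F$ be a face of $H$ inside the frame, and let $P\subseteq F$ be the polygon with holes bounded by its $\delta$-offset. View the embedding of $G$ on the sphere, and collapse each component of the complement of $F$ to a point. Since $G$ is connected, this gives a connected embedded multigraph $M$. Its nodes are the $G$-vertices in $F$ and the facial walks of $F$, which we identify with the boundary polygons of $P$. The rotation at a walk is the order in which edges attach to it when it is traversed with $F$ on the left. This is the order of the terminals along its polygon. Hence Lemma~\ref{lem:draw} applies. Applying it to every face completes the drawing, and the real edges do not bend at their terminals.

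Each original $H$-vertex gives $P$ at most four corners, and the frame gives at most four in total. Each component of $H$, including the frame, contributes at most one facial walk to $F$. Thus $c\le4h+4$ and $b\le h+1$. It follows that $L\le16h+12$, and each real edge has at most $4L+8\le64h+56$ bends.

The ports are assigned in constant time per vertex. The dummy edges and the multigraphs are obtained by traversing the embedding. The values $c+m$ sum to $O(n)$ over all faces, so the total time is $O(n^2)$.
\qed

\begin{corollary}
If a nonempty drawing $\Gamma_H$ has an orthogonal extension, then it has one with the same embedding and at most $93h$ bends per edge.
\end{corollary}

\begin{proof}
For $h\ge2$ we have $64h+56\le92h$. For $h=1$ we have $L\le28$, and every real edge has an end at an inner node. The count in Lemma~\ref{lem:draw} then gives at most $6+2L+(L+1)+2\le93$ bends.
\qed
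\end{proof}

\section{Conclusions}

We showed that every admissible embedding can be realized by an orthogonal extension with at most $64h+56$ bends per edge, using one spanning tree and one family of nested curves per face. Since Theorem~\ref{thm:main} assumes only admissibility, it also shows that $\Gamma_H$ has an orthogonal extension exactly when $G$ has an admissible embedding. This is the characterization behind the linear-time test of~\cite{ars}.

Two questions remain. 1)~The linear growth in $h$ is unavoidable~\cite{pw}, but our count charges each edge for four complete lanes. What is the best constant? 2)~The construction takes no account of the bends that a particular instance needs. Can the minimum number of bends of an extension with a given embedding be approximated in polynomial time?

\end{document}
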